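\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Fo}{{\mathfrak o}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\apair}[1]{\left\langle{#1}\right\rangle}

\begin{document}

\title{A Short Proof of the Crystal Formula for Eisenstein Series on Covers of Odd Orthogonal Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Friedberg and Zhang proved that, for $n$ odd, the prime power contributions to the Whittaker coefficients of the Borel Eisenstein series on the $n$-fold cover of $SO_{2r+1}$ are sums of products of Gauss sums over a crystal graph of type C, as Beineke, Brubaker and Frechette had conjectured. We give a short proof, for every rank and every odd $n$, starting from the Eisenstein series. It uses neither the type A theory of Brubaker, Bump and Friedberg nor a Yang--Baxter equation. The identity that those methods supply says that a certain sum attached to a sequence of positive integers is unchanged when the sequence is reversed. We deduce this from a two-term recursion of deletion--contraction type.
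\end{abstract}

\section{Introduction}

The Whittaker coefficients of a Borel Eisenstein series on a split reductive group are Euler products, whose unramified factors are given by the Casselman--Shalika formula. On an $n$-fold metaplectic cover they are instead Dirichlet series built from $n$-th order Gauss sums, as Kubota \cite{Ku} found in rank one. In general they are not Eulerian, but a twisted multiplicativity still recovers them from their $p$-parts, the terms indexed by powers of a single prime $p$ (see \cite{BF}). In type A, Brubaker, Bump and Friedberg \cite{BBF1} wrote each $p$-part as a sum of products of Gauss sums over the vertices of a crystal graph.

For covers of $SO_{2r+1}$ of odd degree, Beineke, Brubaker and Frechette \cite{BeBrF1,BeBrF2} proposed a formula of the same kind, using crystals of type C. It was proved by Friedberg and Zhang \cite[Theorem 4]{FZ}, whose argument has three stages. They first derive a recursion in the rank from explicit coset representatives over the $S$-integers. The crystal sum satisfies a different recursion, and they compare the two by an induction which sorts patterns into three classes and carries along several auxiliary systems of decorations. What remains is the totally resonant case, for which they invoke Statement~C of the book \cite{BBF2}. That statement is the core of the equivalence of two crystal descriptions in type A, whose proof takes up much of the book.

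The type A equivalence has since been proved again. Brubaker, Buciumas, Bump and Gray \cite{BBBGr} deduce it from Yang--Baxter equations for metaplectic ice, which are verified case by case in \cite{BBB,Gr}. See \cite{BBBGu} for an interpretation by vertex operators and \cite{GW} for an extension to colored models. Gray \cite{Gr} also relates the type C sum to a lattice model, relying on \cite{FZ} for the link with Eisenstein series. As far as we know, the shortest route to the theorem has therefore been the first two stages of \cite{FZ} followed by a Yang--Baxter argument.

Here we prove the theorem of Friedberg and Zhang (Theorem~\ref{thm:main} below) directly. The main point concerns the totally resonant case. There one has a sum $A(L_1,\dots,L_l)$ attached to a sequence of positive integers, and must show that reversing the sequence does not change it. We observe that
$$
A(L_1,\dots,L_l)=(1-t)\,A(L_1)\,A(L_2,\dots,L_l)+t\,A(L_1+L_2,L_3,\dots,L_l),
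$$
where $1/t$ is the norm of $p$. Thus each comma in the sequence is either cut, with weight $1-t$, or contracted, with weight $t$. This rule makes no distinction between left and right, so the symmetry follows. The recursion appears to be new, and its proof is a check of four one-line cases.

The other two stages also become short. We obtain the recursion in the rank from a $p$-adic integral, by successive rank one Iwasawa decompositions in the manner of McNamara \cite{McN}; compare also \cite{BBF1,BF}. A homogeneity argument replaces the matrix computations. The result is \cite[Corollary 1]{FZ}, except that the circles are placed differently. With our placement the two recursions are mirror images of each other, and a single factorization compares them, with no induction over classes and no auxiliary arrays. The change of variables in this comparison, the splitting into resonant blocks, and the treatment of blocks whose weight is not divisible by $n$ are ideas from \cite{BBF2} and \cite[Sections 7, 8]{FZ}. We prove all that we need of them. The only facts quoted are the basic properties of metaplectic covers and of Gauss sums, and the usual unfolding of an Eisenstein series. We neither use nor reprove the results of \cite{FZ} on twisted multiplicativity and on crystals for covers of even degree.

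Section~\ref{sec:cover} recalls the metaplectic cover. In Section~\ref{sec:eis} we define the coefficients and write their $p$-parts as local integrals, and in Section~\ref{sec:ind} we prove the recursion in the rank (Theorem~\ref{thm:ind}). Up to that point $n$ is arbitrary. Section~\ref{sec:crystal} describes the crystal sum and its recursion, and Section~\ref{sec:compare} compares the two.

\section{The Metaplectic Cover}\label{sec:cover}

We adopt the setting of \cite{FZ}. Let $F$ be a number field containing a primitive $4n$-th root of unity, and identify the roots of unity in $F$ with complex ones. Let $S$ be a finite set of places, including the archimedean and the ramified ones, for which the ring $\Fo_S$ of $S$-integers is principal. Put $F_S=\prod_{v\in S}F_v$, and let $\psi$ be a character of $F_S$ of conductor $\Fo_S$.

Let $G$ be the split group $SO_{2r+1}$, with Borel subgroup $B=TU$, and let $U^-$ be opposite to $U=U^+$. In terms of an orthonormal basis $\epsilon_i$, the simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<r$ and $\alpha_r=\epsilon_r$. The coroot of $\alpha$ is $\alpha^\vee=Q(\alpha)\alpha$, where $Q(\alpha)=1$ for long roots and $Q(\alpha)=2$ for short roots. For $\nu=\sum k_i\alpha_i^\vee$ write $|\nu|=\sum k_i$. Let $x_\alpha$ be the root subgroups attached to a Chevalley basis.

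The $n$-fold cover $\widetilde G_v$ of $G(F_v)$ is obtained by restricting Matsumoto's $2n$-fold cover of $SL_{2r+1}(F_v)$. Amalgamating the central roots of unity gives covers $\widetilde G_S$ of $G(F_S)$ and $\widetilde G_{\mathbb A}$ of the adelic group. We need the following standard facts; see \cite{Ma}, \cite[\S6]{St}, \cite[Appendix I]{MW} and the summary in \cite[Section 2]{BF}.

\begin{enumerate}[(a)]
\item Unipotent subgroups lift canonically, and the lifts are compatible with inclusion and conjugation. We always use these lifts.

\item Put $w_\alpha(a)=x_\alpha(a)x_{-\alpha}(-1/a)x_\alpha(a)$ and $h_\alpha(a)=w_\alpha(a)w_\alpha(1)^{-1}$. Then
$$h_\alpha(a)h_\alpha(b)=(a,b)_v^{-Q(\alpha)}h_\alpha(ab),$$
where $(\ ,\ )_v$ is the $n$-th order Hilbert symbol. Since $-1$ is a $2n$-th power, the symbols $(a,-1)_v$ and $(a,a)_v$ are trivial. For fixed $a$ there is consequently a homomorphism $\nu\mapsto a^\nu$ from the coroot lattice to $\widetilde G_v$ with $a^{d\alpha^\vee}=h_\alpha(a^d)$.

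\item For $v\notin S$ the cover splits over $G(\Fo_v)$, which we regard as a subgroup of $\widetilde G_v$. The adelic cover splits over $G(F)$. Both splittings agree with (a). The rational lift of $g\in G(\Fo_S)$ is the product of its lifts to the $G(\Fo_v)$, $v\notin S$, and an element $\iota(g)\in\widetilde G_S$. The homomorphism $\iota$ is the embedding given by the Kubota symbol.
\end{enumerate}

Fix a prime element $p$ of $\Fo_S$, of norm $q$, and put $t=q^{-1}$. Let $\CO$ be the ring of integers of $F_p$, and give it additive Haar measure $1$. The Hilbert symbol is normalized so that $\chi(u):=(u,p)_p$ is the power residue symbol $\left(\frac up\right)_n$ for $u\in\CO^\times$. Note that $\chi(-1)=1$. Through the isomorphism $\Fo_S[1/p]/\Fo_S\cong F_p/\CO$ we also view $\psi$ as a character of $F_p$ of conductor $\CO$.

The definitions give $x_{-\alpha}(a)=x_\alpha(1/a)\,h_\alpha(-1/a)\,w_\alpha(1)\,x_\alpha(1/a)$. Hence, by (b),
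\begin{equation}\label{eq:rank1}
x_{-\alpha}(p^{-d}u)\in\chi(u)^{Q(\alpha)d}\,x_\alpha(p^d/u)\,p^{d\alpha^\vee}G(\CO)\qquad(d\geq0,\ u\in\CO^\times).
\end{equation}
This is the only computation with the cocycle that we shall make.

\section{Eisenstein Series and Their Coefficients}\label{sec:eis}

Let $f$ be a vector in the principal series $I(\mathbf s)$ of $\widetilde G_S$, with the $\Re(s_i)$ large \cite[Section 3]{FZ}. In particular $f$ is genuine, meaning that $f(\zeta g)=\zeta f(g)$ for central roots of unity $\zeta$, and it is left invariant under $U(F_S)$ and $\iota(B(\Fo_S))$. For an $r$-tuple $\xi$ of nonzero $S$-integers, let $\psi_\xi$ be the character of $U^\pm(F_S)$ with $\psi_\xi(x_{\pm\alpha_i}(a))=\psi(\xi_ia)$. The Eisenstein series and its Whittaker coefficients are
$$
E_f(g)=\sum_{g_0\in B(\Fo_S)\backslash G(\Fo_S)}f(\iota(g_0)g),\qquad
W_\xi(f)=\int_{U(\Fo_S)\backslash U(F_S)}E_f(u)\psi_\xi(u)\ud u.
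$$
Only the big Bruhat cell contributes to $W_\xi(f)$. Let $\omega\in G(\Fo_S)$ represent the long Weyl element, with $\omega x_{\alpha_i}(a)\omega^{-1}=x_{-\alpha_i}(-a)$. The cosets in the big cell are represented by elements $g\omega$ with
\begin{equation}\label{eq:bruhat}
\iota(g)=\zeta(g)\,u^+h_{\mathbf C}\,u^-,\qquad u^\pm\in U^\pm(F),\qquad h_{\mathbf C}=\prod_i h_{\alpha_i}(C_i)^{-1},
\end{equation}
where $\zeta(g)$ is a root of unity and the $C_i$ run over representatives of the nonzero $S$-integers modulo units. Unfolding gives
\begin{equation}\label{eq:unfold}
\begin{aligned}
W_\xi(f)&=\sum_{\mathbf C}H(\mathbf C;\xi)\int_{U(F_S)}f(h_{\mathbf C}\,\iota(\omega)u)\psi_\xi(u)\ud u,\\
H(\mathbf C;\xi)&=\sum_g\zeta(g)\psi_\xi(u^-).
\end{aligned}
\end{equation}
The last sum is over the double cosets in $U(\Fo_S)\backslash G(\Fo_S)/U^-(\Fo_S)$ that satisfy \eqref{eq:bruhat} with the given $\mathbf C$. These are the coefficients $H$ of \cite{FZ}, where the integral in \eqref{eq:unfold} is written as $\prod|C_i|^{-2s_i}$ times a Whittaker functional. (The lift of the torus element used there differs from $h_{\mathbf C}$ at most by Hilbert symbols in the $C_i$, which are trivial when the $C_i$ are powers of $p$.)

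We are concerned with $H(p^{\mathbf k};p^{\mathbf m})=H(p^{k_1},\dots,p^{k_r};p^{m_1},\dots,p^{m_r})$, and we begin with the usual passage to a local integral. For $\nu$ in the coroot lattice, let $f_\nu$ be the genuine function on $\widetilde G_p$ that equals $1$ on $U(F_p)\,p^\nu G(\CO)$ and vanishes off the central translates of this set. For each $g$, the function $u\mapsto f_\nu(ug)$ has compact support on $U^-(F_p)$, so all integrals below converge absolutely. For $\mu\in\Z^r$ let $\Psi_\mu$ be the character of $U^-(F_p)$ with $\Psi_\mu(x_{-\alpha_i}(a))=\psi(p^{\mu_i-1}a)$, and put
$$
H^\flat(\nu;\mu)=q^{-|\nu|}\int_{U^-(F_p)}f_\nu(u)\Psi_\mu(u)\ud u .
$$
Call $\mu$ {\it positive} if every $\mu_i\geq1$. Since $f_\nu$ is right invariant under $U^-(\CO)$, the integral vanishes unless $\mu$ is positive.

\begin{lemma}\label{lm:local}
Let $\mathbf k,\mathbf m\in\Z_{\geq0}^r$, and put $\nu=\sum k_i\alpha_i^\vee$ and $\mu_i=m_i+1$. Then $H(p^{\mathbf k};p^{\mathbf m})=q^{|\nu|}H^\flat(\nu;\mu)$.
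\end{lemma}

\begin{proof}
Let $R=\Fo_S[1/p]$. If $g=u^+p^{-\nu}u^-$ lies in $G(\Fo_S)$, its lower right corner minors are powers of $p$, so $u^\pm\in U^\pm(R)$. The double cosets in \eqref{eq:unfold} therefore correspond to the pairs
$$(u^+,u^-)\in U(\Fo_S)\backslash U(R)\times U^-(R)/U^-(\Fo_S)$$
for which $u^+p^{-\nu}u^-$ is integral at $p$. As $R/\Fo_S\cong F_p/\CO$, these coset spaces are unchanged if $(R,\Fo_S)$ is replaced by $(F_p,\CO)$. A given $u^-$ belongs to such a pair exactly when $f_\nu(u^-)\neq0$, and then to only one.

It remains to see that $\zeta(g)=f_\nu(u^-)$. The product $u^+p^{-\nu}u^-$ is a word in elements $x_\alpha(a)$ with $a\in R$. Read in $\widetilde G_{\mathbb A}$, this word is the rational lift of $g$. At a place $v\notin S$ other than $p$ it lies in $G(\Fo_v)$, and at $p$ it lies in $f_\nu(u^-)\,G(\CO)$. By (c), $\iota(g)=f_\nu(u^-)\,u^+p^{-\nu}u^-$ in $\widetilde G_S$.
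\end{proof}

\section{An Inductive Formula for the $p$-parts}\label{sec:ind}

From now on all groups are taken over $F_p$. Write $[P]$ for $1$ or $0$ according as $P$ is true or false. For integers $c$ and $y$ let
$$\theta(c,y)=\int_{\CO^\times}\chi(u)^c\,\psi(p^{y-1}u)\ud u.$$
This depends only on $y$ and on $c$ modulo $n$. It is $0$ for $y<0$ and $(1-t)[n\mid c]$ for $y>0$. For $y=0$ it is a normalized Gauss sum, and
\begin{equation}\label{eq:gauss}
\theta(0,0)=-t,\qquad \theta(c,0)\,\theta(-c,0)=t\quad\text{if }n\nmid c.
\end{equation}
Put $\kappa(0)=(1-t)^{-1}$ and $\kappa(x)=1$ for $x>0$, and define
$$
\gamma(c;x,y)=\begin{cases}\kappa(x)\,\theta(c,y)&\text{if $x,y\geq0$ and $x+y>0$,}\\ 0&\text{otherwise.}\end{cases}
$$
We call $c$ the {\it charge}, $x$ the {\it gap} and $y$ the {\it slack}. Note that $\gamma(c;0,y)=[n\mid c]$ for $y>0$.

To an element $\tau=K_1\alpha_1^\vee+\dots+K_{r-1}\alpha_{r-1}^\vee+\frac12K_r\alpha_r^\vee$ of the coroot lattice we attach the integers
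$$\delta_j=K_j-K_{j+1}\quad(1\leq j<r),\qquad \delta_0=\delta_r=0,$$
so that $\tau=K_1\epsilon_1-\sum_{j<r}\delta_j\epsilon_{j+1}$. We also attach the vector $\mu'=(\mu'_2,\dots,\mu'_r)$, where
$$\mu'_j=\mu_j-\apair{\alpha_j,\tau}=\mu_j+\delta_{j-1}-\delta_j.$$
For $d\in\Z^r$ put $D_j=\sum_{i=1}^j(d_i-\delta_i)$, and define
\begin{multline}\label{eq:Delta}
\Delta(\tau;\mu)=\sum_{\substack{d\in\Z^r\\ 2D_r=K_r}}\gamma(K_1;d_1,\mu_1-d_1)
\prod_{j=1}^{r-1}\Big(\gamma(K_{j+1}-D_j;d_{j+1},\mu_{j+1}-d_{j+1})\\
\times\gamma(D_j;d_j-\delta_j,\mu_{j+1}-d_{j+1}+\delta_j)\Big).
\end{multline}

\begin{theorem}\label{thm:ind}
For every $n\geq1$,
$$H^\flat(\nu;\mu)=\sum_\tau\Delta(\tau;\mu)\,H^\flat(\nu-\tau;\mu').$$
The sum is over those $\tau$ for which $\nu-\tau\in\Z\alpha_2^\vee+\dots+\Z\alpha_r^\vee$. The coefficient on the right is that of $SO_{2r-1}$, and is $1$ when $r=1$.
\end{theorem}

Let $MN$ be the standard parabolic subgroup whose Levi factor $M=GL_1\times SO_{2r-1}$ has simple roots $\alpha_2,\dots,\alpha_r$. The group $N$ is abelian. Its roots $\beta_1,\dots,\beta_{2r-1}$ are
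$$\epsilon_1-\epsilon_2,\ \dots,\ \epsilon_1-\epsilon_r,\ \epsilon_1,\ \epsilon_1+\epsilon_r,\ \dots,\ \epsilon_1+\epsilon_2,$$
and $\beta_l$ has height $l$. With $\beta_0=0$ we have $\beta_l-\beta_{l-1}=\alpha_{i(l)}$, where $i(l)=\min(l,2r+1-l)$. Put $U_M^-=U^-\cap M$ and
$$\Phi(g)=\int_{U_M^-}f_\nu(ug)\Psi_\mu(u)\ud u .$$
This function is right invariant under $G(\CO)$. On the left, it is invariant under $N$ and transforms by $\Psi_\mu^{-1}$ under $U_M^-$. For $0\leq l<2r-1$ write $\bar n_l(a)=\prod_{j>l}x_{-\beta_j}(a_j)$ and
$$J_l(g,b)=\int\Phi(\bar n_l(a)g)\,\psi(p^{\mu_{i(l+1)}-1}\,b\,a_{l+1})\ud a_{l+1}\cdots\ud a_{2r-1},$$
and let $J_{2r-1}(g,b)=\Phi(g)$. Then $q^{|\nu|}H^\flat(\nu;\mu)=J_0(1,1)$.

\begin{lemma}\label{lm:move}
For $1\leq l\leq 2r-1$ we have $J_l(x_{\beta_l}(b)g,0)=J_l(g,\pm b)$, with a sign depending only on $l$.
\end{lemma}

\begin{proof}
For $l=2r-1$ this is the invariance of $\Phi$ under $N$. Otherwise consider the roots $\beta_j$ with $j\leq l$, the roots of $U_M^-$, and the roots $-\beta_j$ with $j>l$. They are the roots on which the linear form $(l+\frac12)\apair{\,\cdot\,,\epsilon_1}-\mathrm{height}$ is positive, so they are the roots of a maximal unipotent subgroup. In that subgroup, and hence in the cover, we may write
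$$\bar n_l(a)\,x_{\beta_l}(b)=u'\,u\,\bar n_l(a'),\qquad u'\in N,\quad u\in U_M^-.$$
The root coordinates of $u$ and the $a'_j$ are polynomials in $a$ and $b$. They are homogeneous for the action of $T$, under which $b$ has weight $\beta_l$ and $a_j$ has weight $-\beta_j$. Comparing coefficients of $\epsilon_1$, a monomial in a coordinate of $u$ is a product of terms $ba_j$, and a monomial in a coordinate of $a'$ is such a product times one further $a_j$.

Each term $ba_j$ has weight of height $l-j\leq-1$. It follows that $a'_j-a_j$ involves only $b$ and $a_{l+1},\dots,a_{j-1}$, and that $a'_{l+1}=a_{l+1}$. Thus $a\mapsto a'$ preserves measure. It also follows that the only monomial in a simple root coordinate of $u$ is $ba_{l+1}$, which occurs at $-\alpha_{i(l+1)}$. Its coefficient is a Chevalley structure constant, equal to $\pm1$ because $\beta_l+\beta_{l+1}$ is not a root. Therefore
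$$\Phi(\bar n_l(a)x_{\beta_l}(b)g)=\psi(\pm p^{\mu_{i(l+1)}-1}\,b\,a'_{l+1})\,\Phi(\bar n_l(a')g),$$
and we integrate over $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
We treat the variables $a_1,a_2,\dots$ in turn. Given integers $d_1,\dots,d_l\geq0$, set
$$\tau_l=\sum_{j\leq l}d_j\beta_j^\vee,\qquad o_l=d_l+\apair{\beta_l,\tau_{l-1}},\qquad \sigma_l=\mu_{i(l)}+o_{l-1}-o_l,$$
with $\tau_0=0$ and $o_0=0$. Let $u_{l-1}$ be a unit, with $u_0=1$. By definition,
$$J_{l-1}(p^{\tau_{l-1}},p^{o_{l-1}}/u_{l-1})=\int_{F_p}J_l(x_{-\beta_l}(a)p^{\tau_{l-1}},0)\,\psi(p^{\mu_{i(l)}+o_{l-1}-1}a/u_{l-1})\ud a .$$
Each $a$ is uniquely of the form $p^{-o_l}u_l$, where either $d_l>0$ and $u_l\in\CO^\times$, or $d_l=0$ and $u_l\in\CO$. We have $x_{-\beta_l}(a)p^{\tau_{l-1}}=p^{\tau_{l-1}}x_{-\beta_l}(p^{-d_l}u_l)$.

On the ball $d_l=0$ the factor $J_l$ is constant. This ball therefore contributes $0$ if $\sigma_l\leq0$, and otherwise contributes $\kappa(0)$ times the integral over $u_l\in\CO^\times$. So we may take $u_l$ to be a unit in all cases. By \eqref{eq:rank1},
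$$x_{-\beta_l}(a)p^{\tau_{l-1}}\in\chi(u_l)^{Q(\beta_l)d_l}\,x_{\beta_l}(1/a)\,p^{\tau_l}G(\CO),$$
and Lemma~\ref{lm:move} turns our integral into
$$\sum_{d_l\geq0}q^{o_l}\kappa(d_l)\int_{\CO^\times}\chi(u_l)^{Q(\beta_l)d_l}\,\psi(p^{\sigma_l-1}u_l/u_{l-1})\,J_l(p^{\tau_l},\pm p^{o_l}/u_l)\ud u_l,$$
where the term $d_l=0$ is omitted if $\sigma_l\leq0$. Apply this for $l=1,\dots,2r-1$, and take the ratios $\pm u_l/u_{l-1}$ as new variables. Since $\chi(-1)=1$ the signs disappear, and the integrals separate:
\begin{equation}\label{eq:separate}
J_0(1,1)=\sum_{d_1,\dots,d_{2r-1}}\Phi(p^\tau)\prod_{l=1}^{2r-1}q^{o_l}\,\gamma\Big(\sum_{j\geq l}Q(\beta_j)d_j;\,d_l,\,\sigma_l\Big),\qquad\tau=\tau_{2r-1}.
\end{equation}
Conjugating the variable of integration by $p^\tau$ gives
$$\Phi(p^\tau)=q^{\apair{2\rho_M,\tau}+|\nu-\tau|}H^\flat(\nu-\tau;\mu'),\qquad 2\rho_M=\sum_{j=1}^{r-1}(2r-2j-1)\epsilon_{j+1},$$
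if $\nu-\tau$ is in the coroot lattice of $M$, and $\Phi(p^\tau)=0$ if not.

It remains to put \eqref{eq:separate} in coordinates. The condition $\sum d_l\beta_l^\vee=\tau$ says that $d_{2r-j}=d_j-\delta_j$ for $j<r$ and that $2D_r=K_r$. We have $o_l=d_1+\dots+d_l$ for $l\leq r$, and $o_l=d_1+\dots+d_l+d_r-d_{2r-l}$ for $l\geq r$. Hence the factor with $l=j\leq r$ has charge $K_j-D_{j-1}$ and slack $\mu_j-d_j$, and the factor with $l=2r-j>r$ has charge $D_j$ and slack $\mu_{j+1}-d_{j+1}+\delta_j$. These are the factors in \eqref{eq:Delta}. Finally $\sum_lo_l+\apair{2\rho_M,\tau}=|\tau|$, because on both sides $d_j$, $d_r$ and $d_{2r-j}$ (with $j<r$) have coefficients $j$, $2r-1$ and $2r-1-j$.
\end{proof}

\section{The Crystal Graph Description}\label{sec:crystal}

Assume from now on that $n$ is odd. We recall the coefficients of \cite{BeBrF1}, in the form given in \cite[Section 6.2]{FZ}. Those sources list the arguments of $H_{BZL}$ in the reverse order; we keep the numbering of the simple roots fixed above.

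A {\it BZL-pattern} for $\mu\in\Z^r$ is an array of integers $c_{i,j}$, with $1\leq i\leq r$ and $i\leq j\leq 2r-i$, subject to the following conditions. Give $c_{i,j}$ the {\it color} $\min(j,2r-j)$. Read the rows from top to bottom, and each row from right to left. The {\it gap} of an entry is its excess over its right-hand neighbor, or over $0$ at the end of a row. The {\it slack} of an entry $c$ of color $j$ is
$$\mu_j-c-\sum_{c'}c'\apair{\alpha_j,\alpha^\vee_{\mathrm{color}(c')}},$$
where $c'$ runs over the entries read before $c$. All gaps and slacks are required to be non-negative. These are Littelmann's inequalities \cite[Section 6]{Li}, and for dominant $\mu$ the patterns index the vertices of the type C crystal of highest weight $\mu$. The {\it weight} of a pattern is the sum of $c\,\alpha^\vee_{\mathrm{color}(c)}$ over its entries.

An entry is {\it circled} if its gap is $0$, and {\it boxed} if its slack is $0$. To an entry $c$ of color $j$ attach the number
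\begin{equation}\label{eq:rule}
\begin{cases}
q^c&\text{if it is circled and not boxed,}\\
g_{Q(\alpha_j)}(p^{c-1},p^c)&\text{if it is boxed and not circled,}\\
q^c(1-t)[n\mid c]&\text{if it is neither,}\\
0&\text{if it is both.}
\end{cases}
\end{equation}
Here $g_Q(p^{c-1},p^c)=\sum_a\left(\frac a{p^c}\right)_n^Q\psi(a/p)=q^c\,\theta(Qc,0)$, the sum being over the units modulo $p^c$. Multiply these numbers over the entries of a pattern, sum over the patterns for $\mu$ of weight $\nu$, and call the result $q^{|\nu|}H^\flat_{BZL}(\nu;\mu)$. For $\nu=\sum k_i\alpha_i^\vee$ and $\mu_i=m_i+1$, this is by definition the coefficient $H_{BZL}(p^{\mathbf k};p^{\mathbf m})$.

A top row of weight $\tau$ has the form
$$K_1-E_1,\ \dots,\ K_{r-1}-E_{r-1},\ E_r,\ E_{r-1},\ \dots,\ E_1,$$
where $E_j=e_1+\dots+e_j$ for some $e\in\Z^r$ with $2E_r=K_r$. Its gaps and slacks are as follows.
\begin{equation}\label{eq:table}
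\begin{array}{l|c|c}
\text{entry}&\text{gap}&\text{slack}\\ \hline
\bar c_j=E_j\quad(j\leq r)&e_j&\mu_j-e_j\\
c_j=K_j-E_j\quad(j<r)&e_{j+1}+\delta_j&\mu_j-e_j-\delta_j
\end{array}
\end{equation}
The gap and slack of $\bar c_j$ add up to $\mu_j$. Hence $H^\flat_{BZL}(\nu;\mu)=0$ unless $\mu$ is positive. Define
\begin{multline}\label{eq:Gamma}
\Gamma(\tau;\mu)=\sum_{\substack{e\in\Z^r\\ 2E_r=K_r}}\gamma(K_r;e_r,\mu_r-e_r)
\prod_{j=1}^{r-1}\Big(\gamma(E_j;e_j,\mu_j-e_j)\\
\times\gamma(K_j-E_j;e_{j+1}+\delta_j,\mu_j-e_j-\delta_j)\Big).
\end{multline}

\begin{lemma}\label{lm:bzl}
With the conventions of Theorem~\ref{thm:ind},
$$H^\flat_{BZL}(\nu;\mu)=\sum_\tau\Gamma(\tau;\mu)\,H^\flat_{BZL}(\nu-\tau;\mu').$$
\end{lemma}

\begin{proof}
The rows below a top row of weight $\tau$ form an arbitrary pattern for $\mu'$ of weight $\nu-\tau$, with the same gaps and slacks. So it suffices to show, for positive $\mu'$, that each top row contributes $q^{|\tau|}$ times its summand in \eqref{eq:Gamma}. Since $n$ is odd, the number \eqref{eq:rule} equals $q^c\gamma(Q(\alpha_j)c;\text{gap},\text{slack})$, except that $\gamma$ also requires a circled entry to be divisible by $n$. We check that this requirement holds in any top row whose contribution is nonzero.

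In such a row the right-hand neighbor of a circled entry is not boxed. Indeed, for $j<r$, and with $c_r=\bar c_r$, the table \eqref{eq:table} gives
\begin{align*}
\mathrm{gap}(c_j)+\mathrm{slack}(c_{j+1})&=\mu'_{j+1}>0,\\
\mathrm{gap}(\bar c_{j+1})+\mathrm{slack}(\bar c_j)&=\mathrm{gap}(c_j)+\mathrm{slack}(c_j)>0.
\end{align*}
Moving to the right, we see that a circled entry equals either $0$ or an entry that is neither circled nor boxed. In both cases $n$ divides it.
\end{proof}

\section{Comparison of the Two Inductive Formulas}\label{sec:compare}

We can now state the theorem of Friedberg and Zhang.

\begin{theorem}\label{thm:main}
Let $n$ be odd. For all $\mathbf k,\mathbf m\in\Z_{\geq0}^r$,
$$H(p^{\mathbf k};p^{\mathbf m})=H_{BZL}(p^{\mathbf k};p^{\mathbf m}).$$
\end{theorem}

By Lemma~\ref{lm:local} we must show that $H^\flat=H^\flat_{BZL}$. Both vanish unless their second argument is positive. By Theorem~\ref{thm:ind}, Lemma~\ref{lm:bzl} and induction on $r$, it is enough to prove the following, which corresponds to Statement~A of \cite{FZ}.

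\begin{proposition}\label{pro:compare}
If $\mu$ and $\mu'$ are positive, then $\Gamma(\tau;\mu)=\Delta(\tau;\mu)$.
\end{proposition}

\subsection{Totally Resonant Sums}

For positive integers $L_1,\dots,L_l$, define a polynomial in $z$ by
$$
A(L_1,\dots,L_l)=\sum_x z^{X_l}\prod_{j=1}^l\gamma(X_j;x_j,y_j)\prod_{j=1}^{l-1}\gamma(-X_j;x_{j+1},y_j).
$$
Here $X_j=x_1+\dots+x_j$ and $y_j=L_j-x_j$, and the sum is over integers $0\leq x_j\leq L_j$ with $n\mid X_l$. The symmetry in the next lemma is the identity for which \cite{FZ} appeals to Statement~C of \cite{BBF2}.

\begin{lemma}\label{lm:key}
For $l\geq2$,
\begin{equation}\label{eq:dc}
A(L_1,\dots,L_l)=(1-t)\,A(L_1)\,A(L_2,\dots,L_l)+t\,A(L_1+L_2,L_3,\dots,L_l).
\end{equation}
Consequently $A(L_1,\dots,L_l)=A(L_l,\dots,L_1)$.
\end{lemma}

\begin{proof}
Put $s=x_1+x_2$, and consider the three factors
$$P=\gamma(x_1;x_1,y_1)\,\gamma(-x_1;x_2,y_1)\,\gamma(s;x_2,y_2).$$
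The rest of the summand depends on $(x_1,x_2)$ only through $s$ and through whether $y_2=0$. We claim that
\begin{equation}\label{eq:local}
P=(1-t)[n\mid x_1]\,\gamma(x_1;x_1,y_1)\,\gamma(x_2;x_2,y_2)+t\,[x_2y_1=0]\,\gamma(s;s,y_1+y_2).
\end{equation}
Recall that $x_j+y_j>0$. There are four cases.
\begin{itemize}
\item If $x_2>0$ and $y_1>0$, the middle factor of $P$ is $(1-t)[n\mid x_1]$, and $P$ equals the first term.
\item If $x_2>0$ and $y_1=0$, both sides are $\big(t-t(1-t)[n\mid x_1]\big)\,\theta(s,y_2)$, by \eqref{eq:gauss}.
\item If $x_2=0$ and $y_1>0$, then $P=\gamma(s;s,y_1)$, and the two terms are $(1-t)P$ and $tP$.
\item If $x_2=y_1=0$, then $P=0$, and the two terms are $\mp\,t(1-t)[n\mid s]$.
\end{itemize}

Substitute \eqref{eq:local} into the definition of $A$. In the first term $n\mid x_1$, so $x_1$ may be dropped from the remaining charges, and the sum is $(1-t)A(L_1)A(L_2,\dots,L_l)$. As for the second term, each $s$ with $0\leq s\leq L_1+L_2$ comes from exactly one pair with $x_2y_1=0$, namely the one with $x_1=\min(s,L_1)$. For that pair, $y_2=0$ if and only if $y_1+y_2=0$. So the second term sums to $tA(L_1+L_2,L_3,\dots,L_l)$. This proves \eqref{eq:dc}.

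By induction on $l$ we obtain
$$A(L_1,\dots,L_l)=\sum(1-t)^{h-1}\,t^{\,l-h}\,A(M_1)\cdots A(M_h),$$
where the sum is over the $2^{l-1}$ ways of cutting $L_1,\dots,L_l$ into consecutive segments, $h$ is the number of segments, and $M_1,\dots,M_h$ are their sums. This expression is invariant under reversal.
\end{proof}

\begin{example}\rm
The symmetry does not hold term by term. Take $n=3$ and look at the coefficient of $z^3$. In $A(3,1,2)$ only $x=(0,1,2)$ contributes, and it gives $-t^2(1-t)$. In $A(2,1,3)$ the vectors $(0,1,2)$ and $(0,0,3)$ give $t(1-t)^2$ and $-t(1-t)$.
\end{example}

\subsection{The General Case}

We now prove Proposition~\ref{pro:compare}. Write $\delta^\pm=\max(\pm\delta,0)$, and substitute
$$e_j=x_j+\delta_{j-1}^-,\qquad d_j=x_j+\delta_j^+,\qquad L_j=\mu_j-\delta_{j-1}^--\delta_j^+,\qquad y_j=L_j-x_j.$$
Then $D_j=E_j+\delta_j^-$. In particular $D_r=E_r$, so \eqref{eq:Gamma} and \eqref{eq:Delta} become sums over the same set of $x\in\Z^r$. Their summands are
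\begin{align*}
G_\Gamma&=\gamma(K_r;x_r+\delta_{r-1}^-,y_r)\\
&\qquad\times\prod_{j=1}^{r-1}\gamma(E_j;x_j+\delta_{j-1}^-,y_j+\delta_j^+)\,\gamma(K_j-E_j;x_{j+1}+\delta_j^+,y_j+\delta_j^-),\\
G_\Delta&=\gamma(K_1;x_1+\delta_1^+,y_1)\\
&\qquad\times\prod_{j=1}^{r-1}\gamma(K_{j+1}-D_j;x_{j+1}+\delta_{j+1}^+,y_{j+1}+\delta_j^-)\,\gamma(D_j;x_j+\delta_j^-,y_{j+1}+\delta_j^+).
\end{align*}
In each product every $x_j$ occurs as a gap and every $y_j$ occurs as a slack. We may therefore assume that all $x_j,y_j\geq0$.

Call $j$ a {\it break} if $\delta_j\neq0$, and divide $\{1,\dots,r\}$ into {\it blocks} by separating $j$ from $j+1$ at each break. On a block $K_j$ is constant. If $j$ lies in a block with more than one element, then $L_j>0$. Indeed, for $j=1$ we then have $L_1=\mu_1$, and for $j>1$ one of $\delta_{j-1},\delta_j$ vanishes, so that $L_j=\min(\mu_j,\mu'_j)$.

We factor $G_\Gamma$ and $G_\Delta$ over the blocks. When $j$ is not a break, leave the second factor of the $j$-th pair as it is. In every other factor the gap and slack add up either to some $\mu_i$ or to at least $|\delta_j|>0$, so we may write that factor as $\kappa\theta$. In both products the resulting $\kappa$'s multiply to $\prod_j\kappa(x_j)$.

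At a break $j$, one of the two $\theta$'s in the $j$-th pair has its slack increased by $|\delta_j|$. In both products that $\theta$ equals $(1-t)[n\mid Z_j]$, where
$$Z_j=\begin{cases}E_j=D_j&\text{if }\delta_j>0,\\ K_j-E_j=K_{j+1}-D_j&\text{if }\delta_j<0.\end{cases}$$
The charges of the pair add up to $K_j$ in $G_\Gamma$ and to $K_{j+1}$ in $G_\Delta$. So when $n\mid Z_j$, the other $\theta$ is $\theta(K_j,y_j)$ in $G_\Gamma$ and $\theta(K_{j+1},y_{j+1})$ in $G_\Delta$. Recombining, we find
$$G_\Gamma=\Pi\cdot\prod_\CB\Gamma_\CB,\qquad G_\Delta=\Pi\cdot\prod_\CB\Delta_\CB,\qquad\Pi=\prod_{\text{breaks }j}(1-t)[n\mid Z_j],$$
where for a block $\CB=\{a,\dots,b\}$, on which $K_j=K$,
\begin{align*}
\Gamma_\CB&=\kappa(x_b)\,\theta(K,y_b)\prod_{j=a}^{b-1}\gamma(E_j;x_j,y_j)\,\gamma(K-E_j;x_{j+1},y_j),\\
\Delta_\CB&=\kappa(x_a)\,\theta(K,y_a)\prod_{j=a}^{b-1}\gamma(K-E_j;x_{j+1},y_{j+1})\,\gamma(E_j;x_j,y_{j+1}).
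\end{align*}

Now fix the sum $X_\CB=x_a+\dots+x_b$ for every block, subject to $2E_r=K_r$. This fixes $\Pi$, which we may assume is nonzero, and it fixes $D_{a-1}$ and $E_b$ for each block. For $j\in\CB$ we have $E_j=D_{a-1}+x_a+\dots+x_j$. The blocks are therefore independent, and it suffices to show that $\Gamma_\CB$ and $\Delta_\CB$ have the same sum over $x_a+\dots+x_b=X_\CB$. If $a=b$ they are equal. So let $a<b$, in which case $L_a,\dots,L_b>0$.

Suppose that $n\nmid K$. A factor with positive slack vanishes unless $n$ divides its charge, and $n$ cannot divide both $E_j$ and $K-E_j$. Hence $\Gamma_\CB$ and $\Delta_\CB$ both vanish unless $y_a=\dots=y_b=0$. In that case every $x_j=L_j$ is positive, and both equal $\theta(K,0)\prod_{j=a}^{b-1}\theta(E_j,0)\,\theta(K-E_j,0)$.

Suppose that $n\mid K$. Then $n\mid D_{a-1}$, because either $a=1$ or $n\mid Z_{a-1}$. Also $n\mid E_b$, because either $b<r$ and $n\mid Z_b$, or else $b=r$, $2E_b=K$ and $n$ is odd. Thus $n\mid X_\CB$, and
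$$E_j\equiv x_a+\dots+x_j,\qquad K-E_j\equiv x_{j+1}+\dots+x_b\pmod n.$$
It follows that $\sum\Gamma_\CB$ and $\sum\Delta_\CB$ are the coefficients of $z^{X_\CB}$ in $A(L_a,\dots,L_b)$ and in $A(L_b,\dots,L_a)$ respectively. They are equal by Lemma~\ref{lm:key}. This proves Proposition~\ref{pro:compare}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
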